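\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\Err}{\mathscr{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Spatio-temporal increments: a short proof]{A short proof of the exact spatio-temporal moduli of continuity for nonlinear parabolic SPDEs on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Lee found the exact local and uniform space-time moduli of continuity of the nonlinear stochastic heat equation on an interval, under Dirichlet, Neumann and Robin conditions. We give a short proof of these theorems, and of the accompanying small-ball estimates, Chung-type law and results for the open KPZ equation. Strong local non-determinism is not used. Instead, we test the linear equation against bump functions with disjoint supports, which bounds its oscillations from below by independent normal variables. The nonlinear equation is linearized by freezing its coefficient once on a space-time ball. The same argument covers the three boundary conditions, the end points of the interval and the initial time.
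\end{abstract}

\maketitle

\section{Introduction}

Let $L>0$. This paper concerns the random field $u$ that solves
\begin{equation}\label{she}
\begin{cases}
\partial_t u=\tfrac12\partial_x^2u+b(u)+\sigma(u)\xi &\text{on }(0,\infty)\times(0,L),\\
u(0,\cdot)=u_0 &\text{on }[0,L].
\end{cases}
\end{equation}
Here $\xi$ is space-time white noise, $b$ and $\sigma$ are globally Lipschitz, and $u_0\in L^2([0,L])$ is deterministic. The boundary condition is any of the following:
\begin{itemize}
\item (Dirichlet) $u=0$ at both end points;
\item (Neumann) $\partial_xu=0$ at both end points;
\item (Robin) $\partial_xu+\alpha u=0$ at $0$ and $\partial_xu+\beta u=0$ at $L$, with $\alpha,\beta\in\R$.
\end{itemize}

On small scales, the increments of $u$ resemble $\sigma(u)$ times those of the solution with additive noise \cite{PT,KSXZ,FKM,HP}. Hu and Lee \cite{HL} used this principle to determine the exact size of the joint space-time increments of \eqref{she}. Our aim is a simpler, self-contained proof of their theorems. The statements below are theirs.

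Distances are measured by
\[
\rho((t,x),(s,y))=\max\{|t-s|^{1/4},|x-y|^{1/2}\},
\]
and $B(z,r)$ is the closed $\rho$-ball in $[0,\infty)\times[0,L]$. Let $G_t(x,y)$ be the heat kernel for the chosen boundary condition. For $z=(t,x)$ and $\zeta=(s,y)$, put $G_z(\zeta)=G_{t-s}(x,y)\1_{\{s<t\}}$. The solution is the mild solution of Walsh \cite{Walsh}, that is, $u=g+v$ with
\[
g(t,x)=\int_0^LG_t(x,y)u_0(y)\,\d y,\qquad
v(z)=\int G_z\,b(u)\,\d\zeta+\int G_z\,\sigma(u)\,\d\xi,
\]
and $g(0,\cdot)=u_0$.

\subsection{Main results}

Fix a point $z_0=(t_0,x_0)\in[0,\infty)\times[0,L]$ and a rectangle $I=[a,T]\times[x_1,x_2]$, where $0\le a<T$ and $0\le x_1<x_2\le L$. For small $r>0$ set
\[
\ell_1(r)=r\sqrt{\log\log(1/r)},\qquad
\ell_2(r)=r\sqrt{\log(1/r)},\qquad
\ell_3(r)=\frac{r}{(\log\log(1/r))^{1/6}},
\]
and write $M_f(r)=\sup_{z\in B(z_0,r)}|f(z)-f(z_0)|$. When $t_0=0$ or $a=0$, one of the following conditions on the initial data is needed:
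\begin{gather}
u_0\text{ is bounded, and }|g(z)-u_0(x_0)|\lesssim\rho(z,z_0)^q\text{ for $z$ near }z_0=(0,x_0);\tag{$\mathrm A_q$}\label{Aq}\\
u_0\text{ is bounded, and }|g(z')-g(z)|\lesssim\rho(z,z')\text{ for }z,z'\in I.\tag{$\mathrm A_I$}\label{AI}
\end{gather}

The first two theorems are the central ones. They are Theorems 1.1 and 1.2 of \cite{HL}.

\begin{theorem}[Law of the iterated logarithm]\label{th:lil}
Let $t_0>0$, or let $t_0=0$ and assume \eqref{Aq} with $q=1$. For some constant $K_1\in(0,\infty)$,
\[
\lim_{\varepsilon\to0^+}\ \sup_{z:\,0<\rho(z,z_0)\le\varepsilon}\frac{|u(z)-u(z_0)|}{\ell_1(\rho(z,z_0))}=K_1|\sigma(u(z_0))|\quad\text{a.s.}
\]
\end{theorem}

\begin{theorem}[Exact uniform modulus of continuity]\label{th:mc}
Let $a>0$, or let $a=0$ and assume \eqref{AI}. Suppose that $\sigma^{-1}\{0\}$ is polar, meaning that a.s.\ $\sigma(u)$ has no zero in $[0,\infty)\times[0,L]$. For some constant $K_2\in(0,\infty)$,
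\[
\lim_{\varepsilon\to0^+}\ \sup_{z,z'\in I:\,0<\rho(z,z')\le\varepsilon}\frac{|u(z')-u(z)|}{|\sigma(u(z))|\,\ell_2(\rho(z,z'))}=K_2\quad\text{a.s.}
\]
\end{theorem}

The same tools give the two results of \cite{HL} on unusually small increments.

\begin{theorem}[Small-ball probability]\label{th:sb}
Let $\phi:(0,1]\to[1,\infty)$ satisfy $\phi(r)=O(|\log r|)$ as $r\to0^+$. Suppose that either
\begin{itemize}
\item $t_0>0$ and $0<\inf|\sigma|\le\sup|\sigma|<\infty$, or
\item $t_0=0$, $\sigma(u_0(x_0))\ne0$, and \eqref{Aq} holds for some $q>1$.
\end{itemize}
Then there are $C_0,C_1\in(0,\infty)$ such that, for all small $r$,
\[
\e^{-C_1\phi(r)}\le\P\{M_u(r)\le r\,\phi(r)^{-1/6}\}\le\e^{-C_0\phi(r)}.
\]
\end{theorem}

In \cite{HL}, the exponents for $t_0=0$ carry the factor $|\sigma(u_0(x_0))|^6$, which we have absorbed into $C_0$ and $C_1$. That paper also assumes $b$ and $\sigma$ bounded in both cases, which is more than we need.

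\begin{theorem}[Chung-type law]\label{th:chung}
Let $t_0>0$, or let $t_0=0$ and assume \eqref{Aq} for some $q>1$. For some constant $K_3\in(0,\infty)$,
\[
\liminf_{r\to0^+}M_u(r)/\ell_3(r)=K_3|\sigma(u(z_0))|\quad\text{a.s.}
\]
\end{theorem}

The constants $K_1,K_2,K_3$ come from the linear equation, so they do not depend on $b$, $\sigma$ or $u_0$.

\subsection{The open KPZ equation}

Take $L=1$, $b=0$ and $\sigma(u)=u$. Let $u_0$ be continuous and strictly positive, and impose the Robin condition with $\alpha=\frac12-\mu$ and $\beta=\nu-\frac12$. Almost surely, $u$ is then strictly positive everywhere \cite[Proposition 2.7]{CS}, \cite[Proposition 4.2]{Parekh}. The field $h=\log u$ is the Hopf--Cole solution of
\[
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,\qquad\partial_xh(t,0)=\mu,\quad\partial_xh(t,1)=-\nu.
\]

\begin{theorem}\label{th:kpz}
Theorems \ref{th:lil}, \ref{th:mc} and \ref{th:chung} hold for $h$ in place of $u$, with the factors $|\sigma(u(\cdot))|$ deleted. The constants and the conditions at time zero are unchanged.
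\end{theorem}

\subsection{Proof ideas and contributions}

The proof in \cite{HL} begins with strong local non-determinism (SLND) of the Gaussian solution $w(z)=\int G_z\,\d\xi$. This is proved by Fourier analysis in the Dirichlet and Neumann cases, and by eigenfunction expansions in the Robin case. A harmonizable representation then makes the general theorems of Lee and Xiao \cite{LX} available, with additional arguments at $t=0$ and at Dirichlet end points. The sequel \cite{HL2}, on linear equations in higher dimensions, also goes through SLND and \cite{LX}. Lee and Zhang \cite{LZ} obtain Gaussian moduli of continuity without SLND, from two-sided variance bounds, correlation bounds for pairs of increments, and Slepian's lemma.

We need no lower bound on a variance and no correlation estimate. If $\chi$ is a bump function on a small rectangle $Q$, the equation itself says that
\[
\int\chi\,\d\xi=-\int w\,(\partial_t+\tfrac12\partial_x^2)\chi\,\d z .
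\]
The right side is controlled by the oscillation of $w$ on $Q$. The left sides are exactly independent for disjoint rectangles. This gives the positivity of all three constants and the small-ball upper bound. The boundary condition plays no role, because $\chi$ vanishes near the boundary. Bump functions already occur, on the Fourier side, in the SLND proofs of \cite{HL}. Reading moduli of continuity from independent localized coefficients is the idea behind the wavelet method of Benassi, Jaffard and Roux \cite{BJR}.

For the nonlinear equation, \cite{HL} linearizes in space and in time separately, as does the recent work \cite{QTWX} on rough noise. It then reaches almost sure bounds through exponential moments, interpolation on a grid, and truncation of $b$ and $\sigma$. We freeze $\sigma(u)$ once, on a ball of radius $\sqrt r$, and find that the supremum of the error over the concentric ball of radius $r$ has $L^k$-norm $O(r^{3/2})$. Polynomial moments suffice for all the theorems, so nothing is truncated. Freezing at an earlier time is a known device \cite{PT,KSXZ,FKM}, and a space-time version on the line appears in \cite{DMX}. What keeps the estimate short here is a pointwise bound on increments of the heat kernel, written in the metric $\rho$.

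The other steps are classical: chaining, Talagrand's small-ball lower bound \cite{Talagrand,Ledoux}, a zero-one law in the style of \cite[Lemma 7.1.1]{MR}, and independent pieces along a sparse sequence of scales as in \cite{LX}. We include their proofs. We do not recover the SLND and two-sided variance estimates of \cite{HL}, which have other uses, and we do not discuss its corollaries on exceptional points and one-parameter increments.

\subsection{An outline of the paper}

Section \ref{s:pre} contains the kernel bounds and a chaining lemma. Section \ref{s:w} treats $w$, and Section \ref{s:E} compares $u$ with $w$. The theorems are deduced in Sections \ref{s:pf} and \ref{s:kpz}.

\subsection{Notations}

Fix $T_*\ge1+\max\{t_0,T\}$. From now on we work in $S=[0,T_*]\times[0,L]$ and intersect all balls with $S$. Put $S_\tau=[\tau,T_*]\times[0,L]$. The norms of $L^k(\Omega)$ and $L^p(S)$ are $\|\cdot\|_k$ and $\|\cdot\|_{L^p}$. We write $\osc_Af=\sup_{z,z'\in A}|f(z')-f(z)|$, and $Z$ is a standard normal variable. The constants $c,C$ and those implied by $\lesssim$ may depend on the fixed data and, unless stated otherwise, on the moment order $k$. They never depend on running points or radii.

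An \emph{$r$-net} of a set is a maximal subset whose points are at mutual distance greater than $r$. Every point of the set lies within $r$ of the net. A ball of radius $R$ has area at most $4R^6$. If $r\le R$, it contains at most $9(R/r)^6$ points of any $r$-net.

\section{Preliminaries}\label{s:pre}

The following bound is classical. The proof handles the three boundary conditions together.

\begin{lemma}\label{lem:G}
For $0<t\le T_*$, $x,y\in[0,L]$ and integers $i,j\ge0$ with $i+j\le1$,
\[
|\partial_t^i\partial_x^jG_t(x,y)|\lesssim t^{-(1+2i+j)/2}\,\e^{-c|x-y|/\sqrt t}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt{2\lambda}$. The kernel of $(\lambda-\frac12\partial_x^2)^{-1}$ is
\[
R_\lambda(x,y)=\frac{\e^{-\kappa|x-y|}+p_0\e^{-\kappa(x+y)}+p_1\e^{-\kappa(2L-x-y)}+p_0p_1\e^{-\kappa(2L-|x-y|)}}{\kappa\,(1-p_0p_1\e^{-2\kappa L})}.
\]
Here $p_0=p_1=-1$ in the Dirichlet case. Otherwise $p_0=\frac{\kappa+\alpha}{\kappa-\alpha}$ and $p_1=\frac{\kappa-\beta}{\kappa+\beta}$, with $\alpha=\beta=0$ in the Neumann case. Indeed, $R_\lambda(\cdot,y)$ satisfies the boundary condition, solves $f''=\kappa^2f$ away from $y$, and its derivative jumps by $-2$ at $y$.

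Let $\Gamma$ consist of the two rays $\lambda=(\omega+s\e^{\pm3\pi\mathrm i/4})/t$, $s\ge0$. On $\Gamma$, both $|\kappa|$ and $\operatorname{Re}\kappa$ are comparable to $\sqrt{(\omega+s)/t}$, with absolute constants. Choose $\omega\ge1$ so large that, for all $t\le T_*$, the spectrum of $\frac12\partial_x^2$ lies to the left of $\Gamma$, and $|p_0|,|p_1|\le2$ and $|p_0p_1\e^{-2\kappa L}|\le\frac12$ on $\Gamma$. The four lengths in the exponents of the numerator are at least $|x-y|$. So, on $\Gamma$ and for $x\ne y$,
\[
|\partial_x^jR_\lambda(x,y)|\lesssim|\lambda|^{(j-1)/2}\e^{-c|x-y|/\sqrt t}.
\]
Insert this into
\[
\partial_t^i\partial_x^jG_t(x,y)=\frac1{2\pi\mathrm i}\int_\Gamma\lambda^i\e^{\lambda t}\,\partial_x^jR_\lambda(x,y)\,\d\lambda ,
\]
and use $|\e^{\lambda t}|=\e^{\omega-s/\sqrt2}$ and $|\d\lambda|=\d s/t$. The case $x=y$ follows by continuity.
\end{proof}

Integrating against $u_0$, we see that $|g|\lesssim t^{-1/4}$ and that
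\begin{gather}
|g(z')-g(z)|\lesssim\rho(z,z')^2\quad\text{on }S_\tau,\text{ for each }\tau>0;\label{g1}\\
|g|\lesssim1,\quad|\partial_xg|\lesssim t^{-1/2},\quad|\partial_tg|\lesssim t^{-1}\quad\text{if $u_0$ is bounded.}\label{g2}
\end{gather}

We use the Burkholder--Davis--Gundy inequality in the form
\begin{equation}\label{bdg}
\Big\|\int F\,\d\xi\Big\|_k^2\lesssim\int\|F(\zeta)\|_k^2\,\d\zeta\qquad(k\ge2,\ F\text{ predictable});
\end{equation}
see \cite[Proposition 4.4]{K}. We also use the standard moment bounds on $S$:
\begin{equation}\label{mom}
\|u(t,x)\|_k\lesssim t^{-1/4},\qquad\text{and}\qquad\|u(t,x)\|_k\lesssim1\ \text{ if $u_0$ is bounded.}
\end{equation}
They come with the construction of $u$. By \eqref{bdg} and $\int G_t(x,y)^2\,\d y\lesssim t^{-1/2}$, the Picard map is a contraction for the norm $\sup_St^{1/4}\e^{-\gamma t}\|u(t,x)\|_k$ when $\gamma$ is large, since $\int_0^t(t-s)^{-1/2}s^{-1/2}\e^{-2\gamma(t-s)}\,\d s\lesssim(\gamma t)^{-1/2}$. For bounded $u_0$, omit the weight $t^{1/4}$.

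\begin{lemma}\label{lem:H}
Let $z,z'\in S$, $\delta=\rho(z,z')$ and $H=G_{z'}-G_z$. For all $R>0$,
\begin{equation}\label{H}
\|H\|_{L^1}\lesssim\delta^2,\qquad\|H\|_{L^2}\lesssim\delta,\qquad\|H\1_{S\setminus B(z,R)}\|_{L^2}\lesssim\delta^2/R.
\end{equation}
Also $\|H\1_{B}\|_{L^2}\lesssim R$ for every ball $B$ of radius $R$.

Suppose that $\tau>0$, or that $\tau=0$ and $u_0$ is bounded. If $z,z'\in S_\tau$, then \eqref{H} also holds with $mH$ in place of $H$, where $m(\zeta)=1+\|u(\zeta)\|_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G}, the function $z\mapsto G_z(\zeta)$ is $C^1$ away from $\zeta$, and
\[
|G_z(\zeta)|\lesssim\rho(z,\zeta)^{-2},\qquad|\partial_xG_z(\zeta)|\lesssim\rho(z,\zeta)^{-4},\qquad|\partial_tG_z(\zeta)|\lesssim\rho(z,\zeta)^{-6}.
\]
The mean value theorem on the segment from $z$ to $z'$ gives
\[
|H(\zeta)|\lesssim
\begin{cases}
\delta^2\rho(z,\zeta)^{-4}&\text{if }\rho(z,\zeta)\ge2\delta,\\
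\rho(z,\zeta)^{-2}+\rho(z',\zeta)^{-2}&\text{always.}
\end{cases}
\]
Summing over dyadic annuli, we have
\[
\int_{B(z,R)}\rho(z,\zeta)^{-p}\,\d\zeta\lesssim R^{6-p}\quad(p=2,4),\qquad
\int_{S\setminus B(z,R)}\rho(z,\zeta)^{-8}\,\d\zeta\lesssim R^{-2}.
\]
Splitting $S$ at $\rho(z,\zeta)=2\delta$ gives the first two bounds in \eqref{H}. The third is immediate if $R\ge2\delta$, and follows from the second if $R<2\delta$. For the next assertion, note that $\int_B\rho(z,\zeta)^{-4}\,\d\zeta\lesssim R^2+R^{-4}|B|\lesssim R^2$, and likewise for $z'$.

By \eqref{mom}, $m$ is bounded on $S_{\tau/2}$ and belongs to $L^2(S)$. On $S\setminus S_{\tau/2}$ we have $|H|\lesssim\delta^2$ by Lemma \ref{lem:G}. That region therefore contributes $O(\delta^2)$ to each norm of $mH$. This is enough, because $\delta\lesssim1$ and we may assume $R\lesssim1$.
\end{proof}

Since $b$ and $\sigma$ grow at most linearly, Lemma \ref{lem:H} and \eqref{bdg} give, for $\tau$ as in the lemma and all $k\ge2$,
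\begin{equation}\label{incr}
\|w(z')-w(z)\|_k\lesssim\rho(z,z')\ \text{ on }S,\qquad\|v(z')-v(z)\|_k\lesssim\rho(z,z')\ \text{ on }S_\tau .
\end{equation}
By Kolmogorov's theorem, fields with such bounds have continuous versions, and we always use those.

\begin{lemma}[Chaining]\label{lem:chain}
Let $X$ be a continuous random field on a ball $B$ of radius $r$.
\begin{enumerate}
\item Let $k\ge24$. If $\|X(z')-X(z)\|_k\le A\,(\rho(z,z')/r)^{1/2}$ on $B$, then $\|\osc_BX\|_k\le CA$, with $C$ absolute. In particular, $\|X(z')-X(z)\|_k\le A\rho(z,z')$ implies $\|\osc_BX\|_k\le 2CAr$.
\item If $X$ is centered Gaussian and $\|X(z')-X(z)\|_2\le A\rho(z,z')$ on $B$, then
\[
\P\{\osc\nolimits_BX\le\lambda r\}\ge\exp(-C\lambda^{-6})\qquad(0<\lambda\le1),
\]
where $C$ depends only on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_0$ consist of the center of $B$. For $n\ge1$ let $J_n$ be a $2^{-n}r$-net of $B$, so that $\#J_n\le9\cdot2^{6n}$. For $z\in J_n$ choose $\pi_nz\in J_{n-1}$ within distance $2^{1-n}r$. By continuity,
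\[
\osc\nolimits_BX\le2\sum_{n\ge1}\max_{z\in J_n}|X(z)-X(\pi_nz)|.
\]

(1) The $n$th maximum has $L^k$-norm at most $(9\cdot2^{6n})^{1/k}A2^{(1-n)/2}\le2A2^{-n/4}$. Sum over $n$.

(2) Choose $n_0\ge0$ with $2^{-n_0}\le\lambda<2^{1-n_0}$. If the $n$th maximum is at most $\frac1{12}2^{-n_0-|n-n_0|/2}r$ for every $n$, then $\osc_BX\le\lambda r$. \v Sid\'ak's inequality \cite{Sidak} states that $\P\{|Y_i|\le a_i\text{ for all }i\}\ge\prod_i\P\{|Y_i|\le a_i\}$ for centered jointly Gaussian $Y_i$. With $j=n-n_0$, it gives
\[
-\log\P\{\osc\nolimits_BX\le\lambda r\}\le9\cdot2^{6n_0}\sum_{j\in\Z}2^{6j}\Big|\log\P\Big\{|Z|\le\frac{2^{j-|j|/2}}{24A}\Big\}\Big|.
\]
The logarithm is $O(|j|)$ as $j\to-\infty$ and $O(\exp(-c2^j))$ as $j\to+\infty$. So the series converges, and $2^{6n_0}\le64\lambda^{-6}$.
\end{proof}

\section{The Gaussian case}\label{s:w}

\subsection{Basic estimates}

Since $w$ is Gaussian, $\|w(z')-w(z)\|_k\le C\sqrt k\,\rho(z,z')$ with $C$ independent of $k$. Lemma \ref{lem:chain}(1) and Markov's inequality then give another such $C$ for which
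\begin{equation}\label{tail}
\P\{\osc\nolimits_{B(z,r)}w>C\sqrt k\,r\}\le\e^{-k}\qquad(k\ge24,\ z\in S,\ r>0).
\end{equation}

The next lemma is our substitute for SLND. A \emph{cell of size $r$} is a rectangle $Q=(s,s+r^4)\times(y,y+r^2)$ contained in $S$.

\begin{lemma}\label{lem:test}
There are an absolute constant $c>0$ and standard normal variables $Z_Q$, independent for pairwise disjoint cells, such that for every cell $Q$ of size $r$,
\[
\osc\nolimits_Qw\ge c\,r\,|Z_Q|\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty((0,1)^2)$ with $\int\chi^2=1$, and define
\[
\chi_Q(t,x)=r^{-3}\chi\Big(\frac{t-s}{r^4},\frac{x-y}{r^2}\Big),\qquad
Z_Q=\int\chi_Q\,\d\xi,\qquad
f_Q=-(\partial_t+\tfrac12\partial_x^2)\chi_Q .
\]
For disjoint cells the $\chi_Q$ are orthonormal, so the $Z_Q$ are independent standard normals. The kernel $G$ is a fundamental solution and $\chi_Q$ has compact support in the interior of $S$. Integration by parts therefore gives $\int f_Q(z)G_z\,\d z=\chi_Q$, and the stochastic Fubini theorem gives $Z_Q=\int f_Qw\,\d z$. Finally, $f_Q$ is supported in $Q$, has integral zero, and satisfies $\|f_Q\|_{L^1}=C/r$ by scaling. Hence $|Z_Q|\le(C/r)\osc_Qw$.
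\end{proof}

\subsection{Spatio-temporal increments}

\begin{proposition}\label{pr:sb}
For each $\Lambda\ge1$ there are $c,C>0$ such that
\[
\exp(-C\lambda^{-6})\le\P\{M_w(r)\le\lambda r\}\le\exp(-c\lambda^{-6})
\]
whenever $0<\lambda\le\Lambda$ and $0<r\le\min\{1,\sqrt{L/2}\}$.
\end{proposition}

\begin{proof}
The lower bound follows from Lemma \ref{lem:chain}(2), and from monotonicity when $\lambda>1$. For the upper bound, note that $B(z_0,r)$ contains a cell of size $r$. It therefore contains $n^6$ disjoint cells of size $r/n$, where $n=\lceil1/\lambda\rceil$. If $M_w(r)\le\lambda r$, then Lemma \ref{lem:test} forces $|Z_Q|\le C\lambda n\le C(1+\Lambda)$ for each of these cells. This has probability $\P\{|Z|\le C(1+\Lambda)\}^{n^6}$.
\end{proof}

Let $W(r)=\sup\{|w(z')-w(z)|:z,z'\in I,\ \rho(z,z')\le r\}$.

\begin{theorem}\label{th:w}
Each of
\[
K_1=\limsup_{r\to0^+}\frac{M_w(r)}{\ell_1(r)},\qquad
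K_2=\limsup_{r\to0^+}\frac{W(r)}{\ell_2(r)},\qquad
K_3=\liminf_{r\to0^+}\frac{M_w(r)}{\ell_3(r)}
\]
is a.s.\ equal to a constant in $(0,\infty)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the limits are constant.} Let $(e_i)$ be an orthonormal basis of $L^2(S)$ consisting of bounded functions, and let $\xi_i=\int e_i\,\d\xi$. Then $w(z)=\sum_i\xi_i\langle G_z,e_i\rangle$. By the $L^1$ bound in \eqref{H}, each summand has increments $O(\rho^2)$. Removing finitely many summands thus changes none of the three limits. By Kolmogorov's zero-one law, they are a.s.\ constants in $[0,\infty]$.

In Steps 2 to 4, $r_n=2^{-n}$ and $n$ is large. It suffices to consider these radii, because $M_w$ and $W$ are monotone and $\ell_i(2r)/\ell_i(r)\to2$.

\emph{Step 2: $K_1,K_2<\infty$.} Apply \eqref{tail} to $B(z_0,r_n)$ with $k=2\log n$. By Borel--Cantelli, $M_w(r_n)\le Cr_n\sqrt{\log n}$ eventually. Next, apply \eqref{tail} with $k=7n$ to the $O(2^{6n})$ balls of radius $2r_n$ centered on an $r_n$-net of $I$. Each pair in the definition of $W(r_n)$ lies in one of these balls, so $W(r_n)\le Cr_n\sqrt n$ eventually.

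\emph{Step 3: $K_1,K_2>0$.} Choose a cell $Q_n\subset B(z_0,2r_n)$ of size $r_n$ with time interval $(t_0+r_n^4,t_0+2r_n^4)$. These cells are disjoint, and $\sum_n\P\{|Z|>\sqrt{\log n}\}=\infty$. By Lemma \ref{lem:test}, $M_w(2r_n)\ge cr_n\sqrt{\log n}$ infinitely often.

The rectangle $I$ contains at least $c2^{6n}$ disjoint cells of size $r_n$, and $\P\{|Z|>\sqrt n\}\ge2^{-n}$. The probability that $|Z_Q|\le\sqrt n$ for all of them is at most $\exp(-c2^{5n})$. Hence $W(r_n)\ge cr_n\sqrt n$ eventually.

\emph{Step 4: $K_3>0$.} By Proposition \ref{pr:sb},
\[
\P\{M_w(r_n)\le\gamma r_n(\log n)^{-1/6}\}\le n^{-c/\gamma^6},
\]
which is summable for small $\gamma>0$.

\emph{Step 5: $K_3<\infty$.} Now let $R_n=\e^{-n^2}$, $r_n=\e^{-n}R_n$ and $B_n=B(z_0,r_n)$. Note that $R_{n+1}=\e^{-n-1}r_n$. The fields
\[
w_n(z)=\int_{B(z_0,R_n)\setminus B(z_0,R_{n+1})}G_z\,\d\xi
\]
are independent, and their increments have no larger variance than those of $w$. By Lemma \ref{lem:chain}(2), there is $\gamma<\infty$ such that
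\[
\P\{\osc\nolimits_{B_n}w_n\le\gamma r_n(\log n)^{-1/6}\}\ge1/n
\]
for large $n$. Infinitely many of these events occur a.s. Since $\log\log(1/r_n)\sim2\log n$, it remains to show that $X_n=w-w_n$ is negligible on $B_n$.

Let $z,z'\in B_n$ and $\delta=\rho(z,z')$. Apply Lemma \ref{lem:H} outside $B(z_0,R_n)\supset B(z,R_n/2)$ and inside $B(z_0,R_{n+1})$. As $X_n$ is Gaussian, this gives
\[
\|X_n(z')-X_n(z)\|_{24}\lesssim\delta^2/R_n+\min\{\delta,R_{n+1}\}\lesssim\e^{-n/2}r_n(\delta/r_n)^{1/2}.
\]
Lemma \ref{lem:chain}(1) yields $\E\osc_{B_n}X_n\lesssim\e^{-n/2}r_n$. Thus $\sum_n\osc_{B_n}X_n/\ell_3(r_n)$ converges a.s., and its terms tend to zero.
\end{proof}

\section{Linearization error}\label{s:E}

Define
\[
\Err(z,z')=v(z')-v(z)-\sigma(u(z))\,(w(z')-w(z)),\qquad\Err(B)=\sup_{z,z'\in B}|\Err(z,z')|.
\]

\subsection{Moment estimates}

\begin{proposition}\label{pr:E}
Suppose that $\tau>0$, or that $\tau=0$ and $u_0$ is bounded. Let $B\subset N\subset S_\tau$ be concentric balls of radii $r$ and $R$, with $0<2r\le R\le1$. For every $k\ge24$,
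\[
\|\Err(B)\|_k\lesssim r\,\big(R+\osc\nolimits_Ng+r/R\big).
\]
\end{proposition}

\begin{proof}
Put $\eta=R+\osc_Ng$. By \eqref{incr} and Lemma \ref{lem:chain}(1),
\begin{equation}\label{osc}
\|\osc\nolimits_Nu\|_{2k}\lesssim\eta,\qquad\|\osc\nolimits_Bw\|_{2k}\lesssim r.
\end{equation}
Let $z_1$ be a point of $N$ with the smallest time coordinate. Set $\theta=\sigma(u(z_1))$ and $Y=v-\theta w$. Then $\theta\1_N$ is predictable, $\|\theta\|_{2k}\lesssim1$ by \eqref{mom}, and $|\sigma(u)-\theta|\lesssim\osc_Nu$ on $N$.

Take $z,z'\in B$, and let $\delta$ and $H$ be as in Lemma \ref{lem:H}. Then
\begin{align*}
Y(z')-Y(z)={}&\int_SH\,b(u)\,\d\zeta+\int_NH\,(\sigma(u)-\theta)\,\d\xi\\
&+\int_{S\setminus N}H\,\sigma(u)\,\d\xi-\theta\int_{S\setminus N}H\,\d\xi .
\end{align*}
Note that $B(z,R/2)\subset N$. By Lemma \ref{lem:H}, \eqref{bdg} and \eqref{osc}, the four terms have $L^k$-norms at most a constant times $\delta^2$, $\delta\eta$, $\delta^2/R$ and $\delta^2/R$. For the first term we used Minkowski's inequality, and for the last the Cauchy--Schwarz inequality. Since $\delta\le2r$, the total is $\lesssim\delta(\eta+r/R)$. Lemma \ref{lem:chain}(1) now gives $\|\osc_BY\|_k\lesssim r(\eta+r/R)$.

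Finally,
\[
\Err(z,z')=Y(z')-Y(z)+(\theta-\sigma(u(z)))\,(w(z')-w(z)).
\]
So $\Err(B)\lesssim\osc_BY+\osc_Nu\cdot\osc_Bw$, and \eqref{osc} completes the proof.
\end{proof}

\subsection{Tail probability and almost sure bounds}

\begin{corollary}\label{cor:loc}
Let $t_0>0$, or let $t_0=0$ and assume \eqref{Aq} for some $q\ge1$. As $r\to0^+$,
\[
\P\{\Err(B(z_0,r))>r^{5/4}\}=O(r^j)\ \text{ for every }j,\qquad\Err(B(z_0,r))=O(r^{5/4})\ \text{ a.s.}
\]
\end{corollary}

\begin{proof}
Take $\tau=t_0/2$ and $R=\sqrt r$. By \eqref{g1} or \eqref{Aq}, $\osc_{B(z_0,R)}g\lesssim R$. Proposition \ref{pr:E} gives $\|\Err(B(z_0,r))\|_k\lesssim r^{3/2}$ for every $k$. Markov's inequality proves the first claim. The second follows from Borel--Cantelli along $r=2^{-n}$ and monotonicity in $r$.
\end{proof}

For the uniform bound, observe that \eqref{AI} says nothing about increments of $g$ outside $I$. When $a=0$, we therefore let the radius $R$ shrink near the corners $(0,x_1)$ and $(0,x_2)$.

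\begin{corollary}\label{cor:unif}
Let $a>0$, or let $a=0$ and assume \eqref{AI}. Almost surely, as $r\to0^+$,
\[
\sup_{z,z'\in I:\,\rho(z,z')\le r}|\Err(z,z')|=O\big(r(\log(1/r))^{1/4}\big).
\]
\end{corollary}

\begin{proof}
Take $\tau=a/2$ and $r$ small. For $z=(t,x)\in I$, let
\[
D=D(z)=\max\big\{4r,\ t^{1/4},\ \min\{x-x_1,x_2-x\}^{1/2}\big\},\qquad R=\sqrt{rD}.
\]
Thus $D$ is the larger of $4r$ and the distance from $z$ to $\{(0,x_1),(0,x_2)\}$. We have $2r\le R\le D/2$ and $D\lesssim1$. For small $r$, also $R\le1$ and $N=B(z,R)\subset S_\tau$.

We claim that $\osc_Ng\lesssim R/D$. For $a>0$ this follows from \eqref{g1}. For $a=0$ there are three cases.
\begin{itemize}
\item If $D=4r$, then $R/D=1/2$, and $g$ is bounded.
\item If $D=t^{1/4}$, then all times in $N$ exceed $t/2$, and \eqref{g2} gives $\osc_Ng\lesssim(R/D)^2+(R/D)^4$.
\item Otherwise $N\subset[0,T_*]\times[x_1,x_2]$. There $g$ is $\rho$-Lipschitz, by \eqref{AI} up to time $T$ and by \eqref{g1} afterwards. So $\osc_Ng\lesssim R\lesssim R/D$.
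\end{itemize}
Since $R\lesssim R/D=r/R=(r/D)^{1/2}$, Proposition \ref{pr:E} gives
\[
\|\Err(B(z,r))\|_{24}\lesssim r\,(r/D(z))^{1/2}.
\]

Let $J$ be an $(r/2)$-net of $I$. The points of $J$ with $D(z)\le2^jr$ lie in two balls of radius $2^jr$, so there are $O(2^{6j})$ of them. Hence
\[
\E\max_{z\in J}\Err(B(z,r))^{24}\lesssim r^{24}\sum_{z\in J}(r/D(z))^{12}\lesssim r^{24}\sum_{j\ge0}2^{6j-12j}\lesssim r^{24}.
\]
For $r=2^{-n}$, the probability that $\max_{z\in J}\Err(B(z,r))>n^{1/4}r$ is therefore $O(n^{-6})$. Any two points of $I$ at distance at most $r/2$ lie in a common ball $B(z,r)$ with $z\in J$. Borel--Cantelli and monotonicity finish the proof.
\end{proof}

\section{Proofs of the main results}\label{s:pf}

All four theorems follow from the identity
\begin{equation}\label{id}
u(z')-u(z)=\sigma(u(z))\,(w(z')-w(z))+g(z')-g(z)+\Err(z,z').
\end{equation}
Put $q=2$ if $t_0>0$, and let $q$ be the exponent in \eqref{Aq} if $t_0=0$. For small $r$, \eqref{id} and either \eqref{g1} or \eqref{Aq} give
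\begin{equation}\label{cmp}
\big|M_u(r)-|\sigma(u(z_0))|\,M_w(r)\big|\le Cr^q+\Err(B(z_0,r)).
\end{equation}

\subsection{Proof of Theorem \ref{th:lil}}

Because $\ell_1$ is increasing near $0$, the limit in the theorem equals $\limsup_{r\to0^+}M_u(r)/\ell_1(r)$. By Corollary \ref{cor:loc}, the right side of \eqref{cmp} is a.s.\ $O(r)$, which is $o(\ell_1(r))$. Now apply Theorem \ref{th:w}.\qed

\subsection{Proof of Theorem \ref{th:mc}}

On $I$, the function $g$ is $\rho$-Lipschitz and $v$ is continuous. So $u$ is continuous on $I$, and polarity gives $\min_I|\sigma(u)|>0$ a.s. Divide \eqref{id} by $\sigma(u(z))$ and apply Corollary \ref{cor:unif}. Almost surely,
\[
\frac{|u(z')-u(z)|}{|\sigma(u(z))|}=|w(z')-w(z)|+o\big(\ell_2(\rho(z,z'))\big),
\]
uniformly over $z,z'\in I$ as $\rho(z,z')\to0$. Because $\ell_2$ is increasing near $0$, the limit in the theorem equals $\limsup_{r\to0^+}W(r)/\ell_2(r)=K_2$.\qed

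\subsection{Proof of Theorem \ref{th:sb}}

In both cases $q>1$, and there are constants $s_0,s_1$ with $0<s_0\le|\sigma(u(z_0))|\le s_1$. Put $\lambda=\phi(r)^{-1/6}$ and $p(r)=\P\{\Err(B(z_0,r))>r^{5/4}\}$. Since $|\log r|^{-1/6}\lesssim\lambda\le1$, we have $Cr^q+r^{5/4}\le\lambda r/2$ for small $r$. Then \eqref{cmp} gives
\[
\P\Big\{M_w(r)\le\frac{\lambda r}{2s_1}\Big\}-p(r)\le\P\{M_u(r)\le\lambda r\}\le\P\Big\{M_w(r)\le\frac{2\lambda r}{s_0}\Big\}+p(r).
\]
By Proposition \ref{pr:sb}, both probabilities involving $w$ lie between $\e^{-C\phi(r)}$ and $\e^{-c\phi(r)}$. The quantity $\e^{-C\phi(r)}$ is at least a fixed power of $r$, so $p(r)=o(\e^{-C\phi(r)})$ by Corollary \ref{cor:loc}. As $\phi\ge1$, the theorem holds with $C_0=c/2$ and $C_1=2C$.\qed

\subsection{Proof of Theorem \ref{th:chung}}

Here $q>1$. By Corollary \ref{cor:loc}, the right side of \eqref{cmp} is a.s.\ $O(r^q+r^{5/4})$, which is $o(\ell_3(r))$. Now apply Theorem \ref{th:w}.\qed

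\section{Proofs for the open KPZ equation}\label{s:kpz}

\begin{proof}[Proof of Theorem \ref{th:kpz}]
Since $u$ is strictly positive, $\sigma^{-1}\{0\}=\{0\}$ is polar. Under the respective hypotheses, $u$ is a.s.\ continuous at $z_0$, or continuous on the compact set $I$. Hence
\[
h(z')-h(z)=\log\Big(1+\frac{u(z')-u(z)}{u(z)}\Big)=(1+o(1))\,\frac{u(z')-u(z)}{\sigma(u(z))}
\]
as $\rho(z,z')\to0$, either with $z=z_0$ or uniformly over $z,z'\in I$. The claims follow from Theorems \ref{th:lil}, \ref{th:mc} and \ref{th:chung}.
\end{proof}

\end{document}
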